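\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{clproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\strA}{\mathfrak{A}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\phi}{\varphi}

\title{Successor-Invariant Model-Checking\\
  on Classes of Bounded Expansion by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  A first-order sentence is successor-invariant if it may mention a
  successor relation but has the same truth value whichever one is
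  supplied. Van den Heuvel, Kreutzer, Pilipczuk, Quiroz, Rabinovich and
  Siebertz proved that on every class of bounded expansion such a sentence
  $\phi$ can be evaluated in time $f(|\phi|)\cdot n\cdot\alpha(n)$, where
  $\alpha$ is the inverse Ackermann function. They obtain a suitable
  successor relation through a sequence of three trees and a first-order
  interpretation.

  We give a simpler proof, in which the successor relation is obtained by
  sorting the elements lexicographically by their weak reachability
  distances. The running time becomes $f(|\phi|)\cdot n$, which answers a
  question of those authors. We also include a short proof of the result
  on plain first-order logic that both arguments need.
\end{abstract}

\section{Introduction}\label{sec:intro}

The model-checking problem for first-order logic ($\FO$) asks whether a
given sentence $\phi$ holds in a given finite structure $\strA$. It is
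\emph{fixed-parameter tractable} on a class of structures if it can be
solved there in time $f(|\phi|)\cdot n^{\Oh(1)}$, where $n$ is the number
of elements of $\strA$. For sparse classes the problem is well understood.
Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} solved it in linear time on
classes of bounded expansion, and Grohe, Kreutzer and Siebertz~\cite{GKS}
in almost linear time on nowhere dense classes.

A \emph{successor-invariant} sentence may also use a successor relation on
the universe, provided that its truth does not depend on the choice of this
relation. Rossman~\cite{Rossman} showed that this adds expressive power. An
algorithm is free to choose the successor relation, but it has to choose
well: with a successor relation given in the input, model-checking is
$\mathrm{AW}[*]$-hard already on star forests~\cite{journal}.

Good choices were found for planar graphs~\cite{EKS}, for graphs with an
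excluded minor~\cite{EKK}, and for graphs with an excluded topological
minor~\cite{EK,KPRS}. Van den Heuvel et al.~\cite{source} then treated all
classes of bounded expansion, in time $f(|\phi|)\cdot n\cdot\alpha(n)$, and
asked whether the factor $\alpha(n)$ can be avoided. They start from a
vertex ordering with small generalised colouring numbers and form its
elimination tree. From this they derive a spanning tree, computed with a
union--find structure, and rewire it into a tree of maximum degree three.
They bound the admissibility of the graph with this last tree added, and
finally interpret a successor relation along a walk around the tree, using
a lemma of~\cite{EKK}. The journal version~\cite{journal} keeps the tree
construction and offers a Hamiltonian path in the cube of the tree as an
alternative last step. We know of no other proof in this generality. For
bounded degree, another one follows from Grange's theorem that
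successor-invariance then adds no expressive power~\cite{Grange}.

\paragraph*{Our contribution.}
We replace the three trees and the last step by one sort. Number the
vertices $1,\ldots,n$ along an ordering with small colouring numbers. Let
$d_v(x)$ be the distance from $v$ to $x$ in the subgraph induced by
$\{v,\ldots,n\}$, taken to be $\infty$ if $x<v$ or if the distance exceeds
a radius $r$ determined by $\phi$. The construction is:
\begin{quote}
  \emph{List the vertices $x$ in the lexicographic order of the vectors
    $(d_1(x),\ldots,d_n(x))$.}
\end{quote}
Each function $d_v$ changes its value only a bounded number of times along
this list. A successor edge along which $d_v$ does not change is of no use
as a shortcut from $v$. These two observations show that the colouring
numbers stay bounded, and they give the theorem of~\cite{source} with
running time $f(|\phi|)\cdot n$; see Theorem~\ref{thm:main}.

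Orderings that cross each set of a given family only a few times go back to
Welzl~\cite{Welzl}, though we use no result about them. The way we count
distance vectors is familiar from work on neighbourhood covers~\cite{GKS}
and neighbourhood complexity~\cite{RSS}. The overall plan, which is to keep
one colouring number small and then run an algorithm for plain $\FO$, is
that of~\cite{source}. It needs a slightly stronger form of the theorem of
Dvo\v{r}\'ak et al., for which \cite{source} gives a sketch. We prove that
form directly. As a result, the only theorem we import is the standard one
that good vertex orderings can be found in linear time.

\paragraph*{Organisation.}
Section~\ref{sec:prelims} collects what we need about colouring numbers.
Section~\ref{sec:mc} states the main theorem and derives it from two
ingredients. The first, the successor relation, is constructed in
Section~\ref{sec:succ}. The second, the algorithm for plain $\FO$, is given
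in Section~\ref{sec:plain}, which a reader who accepts
\cite[Theorem~7]{source} may skip.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation.}
Graphs are finite, undirected and simple, and the length of a walk is its
number of edges. If $S$ is an irreflexive binary relation on $V(G)$, then
$G+S$ is $G$ with an edge $xy$ added for each $(x,y)\in S$. Running times
refer to the usual RAM model, with graphs given by adjacency lists and
relations by lists of tuples. Recall that radix sort puts $N$ words of
length $\ell$ over $\{1,\ldots,M\}$ into lexicographic order in time
$\Oh(\ell(N+M))$.

\paragraph*{Bounded expansion.}
A \emph{depth-$r$ minor} of $G$ arises from a subgraph of $G$ by
contracting disjoint connected subgraphs of radius at most $r$. A class has
\emph{bounded expansion} if, for each $r$, the depth-$r$ minors of its
members have bounded average degree. We use this notion only through
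Theorem~\ref{thm:order} below.

\paragraph*{Weak colouring numbers.}
Let $L$ be a linear ordering of $V(G)$. We always identify $V(G)$ with
$\{1,\ldots,n\}$ so that $L$ is the natural order. Let $W_r(v)$ be the set
of vertices $u$ for which $G$ has a walk of length at most $r$ from $v$ to
$u$ with no vertex smaller than $u$. These are the vertices \emph{weakly
$r$-reachable} from $v$, and the largest of them is $v$ itself. The
\emph{weak $r$-colouring number}~\cite{KY} of $G$ with respect to $L$ is
\[\wcol_r(G,L)=\max_{v\in V(G)}|W_r(v)|.\]

\begin{theorem}[Zhu~\cite{Zhu}, Dvo\v{r}\'ak~\cite{Dvorak}]\label{thm:order}
  For every graph class $\CCC$ of bounded expansion there are a function
  $h$ and an algorithm that, given an $n$-vertex graph $G\in\CCC$ and
  $r\ge1$, finds in time $h(r)\cdot n$ an ordering $L$ with
  $\wcol_r(G,L)\le h(r)$.
\end{theorem}

\noindent
Specifically, the algorithm in \cite[Section~3]{Dvorak} finds an ordering
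of minimum $r$-admissibility $a$. It is shown there that this ordering has
weak $r$-colouring number at most $(a^r+1)^r$, and $a$ is bounded on $\CCC$
by~\cite{Zhu}. The proof in~\cite{source} starts from the same algorithm;
as noted there, it can take $r$ as part of its input.

We need two folklore facts.

\begin{lemma}\label{lem:reach}
  Let $u,v\in W_r(x)$ with $u\le v$. Then $u\in W_{2r}(v)$, and
  $u\in W_{3r}(y)$ for every $y$ with $v\in W_r(y)$.
\end{lemma}

\begin{proof}
  The witnessing walks between $y$ and $v$, between $v$ and $x$, and
  between $x$ and $u$ have no vertex smaller than $u$. Concatenate the last
  two, or all three.
\end{proof}

\begin{lemma}\label{lem:compute}
  If $r\ge1$ and $\wcol_r(G,L)\le c$, then all sets $W_i(v)$ with $i\le r$
  can be computed, as sorted lists, in time $\Oh(rc^2n)$.
\end{lemma}

\begin{proof}
  We have $W_0(v)=\{v\}$, and $W_{i+1}(v)$ consists of $v$ and those $u<v$
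  that lie in $W_i(x)$ for some neighbour $x$ of $v$. Each of the $r$
  rounds takes time $\Oh(c)$ per edge and vertex, and $G$ has fewer than
  $cn$ edges.
\end{proof}

\section{Model-checking}\label{sec:mc}

\paragraph*{Successor-invariant sentences.}
Fix a finite relational signature $\tau$. Structures are finite and
nonempty. In the \emph{Gaifman graph} $G(\strA)$ of a $\tau$-structure
$\strA$, two distinct elements are adjacent if some tuple of some relation
contains both. A class of structures has bounded expansion if the class of
its Gaifman graphs does. For any ordering $L$, all entries of a tuple in a
relation lie in $W_1(v)$, where $v$ is the largest entry. So a relation of
arity $k$ has at most $\wcol_1(G(\strA),L)^k\cdot n$ tuples. In particular,
the structures we meet have linear size, and their Gaifman graphs can be
built in linear time.

A \emph{successor relation} on an $n$-element set is a relation
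$\{(x_i,x_{i+1}):1\le i<n\}$, where $x_1,\ldots,x_n$ lists the set. A
sentence $\phi\in\FO[\tau\cup\{S\}]$ is \emph{successor-invariant} if, for
each $\tau$-structure $\strA$, we have $(\strA,S)\models\phi$ either for
all successor relations $S$ on the universe or for none. In the first case
we write $\strA\models_{\text{succ-inv}}\phi$. Our goal is the following
theorem, which is \cite[Theorem~4]{source} without the factor $\alpha(n)$.

\begin{theorem}\label{thm:main}
  For every class $\CCC$ of $\tau$-structures of bounded expansion there
  are a function $f$ and an algorithm that, given $\strA\in\CCC$ with $n$
  elements and a successor-invariant sentence $\phi$, decides whether
  $\strA\models_{\textup{succ-inv}}\phi$ in time $f(|\phi|)\cdot n$.
\end{theorem}

\paragraph*{The two ingredients.}
The first ingredient takes the place of both the tree construction and the
interpretation lemma in \cite[Theorem~6 and Lemma~5]{source}.

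\begin{theorem}\label{thm:succ}
  Given an $n$-vertex graph $G$, an ordering $L$ of $V(G)$ and $r\ge1$, one
  can compute in time $\Oh(rc^2n)$, where $c=\wcol_{2r}(G,L)$, a successor
  relation $S$ on $V(G)$ such that
  \[\wcol_r(G+S,L)\le\bigl(c+2(r+2)^c\bigr)^r.\]
\end{theorem}

\noindent
This controls the colouring numbers only up to a radius chosen in advance.
So, as in~\cite{source}, we need to know that plain model-checking uses
only one radius, which depends on the sentence alone.

\begin{theorem}\label{thm:plain}
  For every finite relational signature $\sigma$ there are a computable
  function $g$ and an algorithm that, given a $\sigma$-structure $\strA$
  with $n$ elements, an ordering $L$ of its universe and a sentence
  $\phi\in\FO[\sigma]$ of quantifier rank $q$, decides whether
  $\strA\models\phi$ in time $g(|\phi|,c)\cdot n$, where
  $c=\wcol_{3^q}(G(\strA),L)$.
\end{theorem}

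\noindent
Apart from the explicit radius, this is contained in
\cite[Theorem~7]{source}, which is obtained there by inspecting the
algorithms of~\cite{DKT,GK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
  Theorems~\ref{thm:succ} and~\ref{thm:plain}]
  Let $G=G(\strA)$ and $r=3^q$, where $q$ is the quantifier rank of $\phi$.
  Theorem~\ref{thm:order} gives an ordering $L$ with
  $\wcol_{2r}(G,L)\le h(2r)$. Theorem~\ref{thm:succ} then gives a successor
  relation $S$ for which $\wcol_r(G+S,L)$ is bounded in terms of $r$ and
  $h(2r)$. As $G+S$ is the Gaifman graph of $(\strA,S)$, we can use
  Theorem~\ref{thm:plain} to decide whether $(\strA,S)\models\phi$. By
  invariance this is the required answer. Each step takes time linear in
  $n$, with a factor depending only on $|\phi|$ and $\CCC$.
\end{proof}

\noindent
The function $f$ is computable whenever $h$ is. As in~\cite{source}, this
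covers the classes whose expansion is bounded by a computable function.

\section{Constructing a successor relation}\label{sec:succ}

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
  The sets $W_i(\cdot)$ refer to $G$. For vertices $v$ and $x$, let
  \[d_v(x)=\min\{\,i\le r : v\in W_i(x)\,\}\ \in\ \{0,1,\ldots,r,\infty\},\]
  where $\min\emptyset=\infty$. Thus, for $i\le r$, we have $d_v(x)\le i$
  exactly when $G$ has a walk of length at most $i$ from $v$ to $x$ with no
  vertex smaller than $v$. List the vertices $x$ in the lexicographic order
  of the vectors
  \[\bigl(d_1(x),d_2(x),\ldots,d_n(x)\bigr),\]
  and let $S$ be the successor relation of this list. There are no ties,
  since $d_v(x)=0$ holds just for $v=x$.

  To compute the list, represent $x$ by the word of pairs $(v,d_v(x))$ for
  $v\in W_r(x)$, in increasing order of $v$. Pad these words with the pair
  $(n+1,0)$ to a common length, which is at most $c$. The words compare
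  lexicographically just as the vectors do. So Lemma~\ref{lem:compute} and
  radix sort give $S$ in time $\Oh(rc^2n)$.

  \begin{claim}\label{cl:intervals}
    For each vertex $v$, the set $\{x:d_v(x)<\infty\}$ is a union of at
    most $(r+2)^c$ intervals of the list, on each of which $d_v$ is
    constant.
  \end{claim}

  \begin{clproof}
    Let $d_v(x)<\infty$ and consider the prefix $(d_1(x),\ldots,d_v(x))$.
    If its entry $d_u(x)$ is finite, then $u\in W_{2r}(v)$ by
    Lemma~\ref{lem:reach}. So its finite entries are confined to a set of
    at most $c$ positions that does not depend on $x$, and there are at
    most $(r+2)^c$ such prefixes. The vertices with a given prefix form an
    interval of the list and share the value of $d_v$.
  \end{clproof}

  Let $B(v)$ consist of $W_r(v)$ and the vertices that come immediately
  before or after one of these intervals. Then
  \[|B(v)|\le K:=c+2(r+2)^c.\]
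  Write $W^+_\ell(\cdot)$ for the weak reachability sets of $G+S$ with
  respect to $L$.

  \begin{claim}\label{cl:step}
    For each vertex $v$ and $1\le\ell\le r$, we have
    $W^+_\ell(v)\subseteq\bigcup_{w\in B(v)}W^+_{\ell-1}(w)$.
  \end{claim}

  \begin{clproof}
    Let $u\in W^+_\ell(v)$. If $u=v$, take $w=v$. Otherwise $u<v$, and
    $G+S$ has a walk $v=x_0,x_1,\ldots,x_k=u$ with $k\le\ell$ and no vertex
    smaller than $u$. As $d_v(x_0)=0$ and $d_v(x_k)=\infty$, there is an
    index $1\le i\le k$ with
    \[d_v(x_{i-1})\le i-1\qquad\text{and}\qquad d_v(x_i)>i.\]
    The rest of the walk shows that $u\in W^+_{\ell-1}(x_i)$, so it
    suffices to prove that $x_i\in B(v)$.

    Suppose that $x_{i-1}$ and $x_i$ are consecutive in the list. The
    vertex $x_{i-1}$ lies in one of the intervals of
    Claim~\ref{cl:intervals}. The vertex $x_i$ has a different value of
    $d_v$, so it lies just outside that interval. Hence $x_i\in B(v)$.

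    Otherwise $x_{i-1}x_i$ is an edge of $G$. Append it to a walk in $G$
    witnessing $d_v(x_{i-1})\le i-1$. Since $d_v(x_i)>i$, the extended walk
    has a vertex smaller than $v$, and this can only be $x_i$. So $x_i$ is
    the smallest vertex of that walk, and $x_i\in W_r(v)\subseteq B(v)$.
  \end{clproof}

  Since $W^+_0(v)=\{v\}$, Claim~\ref{cl:step} gives
  $|W^+_\ell(v)|\le K^\ell$ for all $v$ and $\ell\le r$, by induction on
  $\ell$.
\end{proof}

\section{Model-checking plain FO}\label{sec:plain}

For completeness we now prove Theorem~\ref{thm:plain}. Successor relations
play no role here. The proof is a variant of the quantifier elimination of
Kazana and Segoufin~\cite{KS}, from which we take the idea of keeping a
bounded number of candidate witnesses. We arrange it so that the graph
never changes and each quantifier triples the radius. The closing step,
evaluation on one element of each type, is standard; see e.g.~\cite{GGK}.
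The candidates are chosen with Monien's representative families.

\begin{lemma}[cf.\ Monien~\cite{Monien}]\label{lem:rep}
  Given $s\ge0$ and sets $(T_b)_{b\in Y}$ of size at most $c$, one can find
  in time $\Oh_{c,s}(|Y|)$ a set $R\subseteq Y$ of size at most $(c+1)^s$
  with the following property. If a set $X$ of size at most $s$ is disjoint
  from some $T_b$, then it is disjoint from some $T_b$ with $b\in R$.
\end{lemma}

\begin{proof}
  If $Y$ is empty, take $R=\emptyset$. Otherwise put any $b_0\in Y$ into
  $R$. If $s>0$, then for each $w\in T_{b_0}$ add the result of a recursive
  call on $\{b\in Y:w\notin T_b\}$ with $s-1$. A set $X$ as in the
  statement either misses $T_{b_0}$ or contains some $w\in T_{b_0}$. In the
  latter case apply induction to $X\setminus\{w\}$ and the call for $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
  Here \emph{bounded} means bounded by a computable function of $|\phi|$
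  and $c$, and \emph{linear time} allows a bounded factor. Compute the sets
  $W_r(a)$ in $G(\strA)$ for $r\le3^q$. We regard each set of elements as a
  word, written in increasing order. The \emph{overlap} $\ov(p,p')$ of two
  words is the set of pairs $(i,j)$ such that the $i$th letter of $p$
  equals the $j$th letter of $p'$. For a colouring $\lambda$ of the
  universe, the \emph{$(\lambda,r)$-pattern} of a tuple
  $\bar a=(a_1,\ldots,a_k)$ records $\lambda(a_i)$ for each $i$, and
  $\ov(W_r(a_i),W_r(a_j))$ for all $i\ne j$.

  Let $\lambda_0(a)$ be the substructure induced on $W_1(a)$, with each
  element renamed to its position in this word. This colouring has
  boundedly many colours. It can be computed in linear time, after filing
  each tuple of each relation under its largest entry.

  \begin{claim}\label{cl:atomic}
    Tuples $\bar a,\bar a'$ with the same $(\lambda_0,1)$-pattern satisfy
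    the same atomic formulas.
  \end{claim}

  \begin{clproof}
    Suppose an atomic formula holds for $\bar a$, and let $a_j$ be the
    largest entry it involves. Each entry $a_i$ that it involves lies in
    $W_1(a_j)$. As $a_i$ is the last letter of $W_1(a_i)$, the pattern
    forces $a'_i$ to occur at the same position of $W_1(a'_j)$. Since
    $\lambda_0(a_j)=\lambda_0(a'_j)$, the formula holds for $\bar a'$.
  \end{clproof}

  \begin{claim}\label{cl:extend}
    Let $3r\le3^q$. From a colouring $\lambda$ with boundedly many colours
    one can compute in linear time a colouring $\lambda^*$ with boundedly
    many colours and the following property. If tuples $\bar a,\bar a'$ of
    length at most $q$ have the same $(\lambda^*,3r)$-pattern, then for
    every $b$ there is $b'$ such that $\bar ab$ and $\bar a'b'$ have the
    same $(\lambda,r)$-pattern.
  \end{claim}

  \begin{clproof}
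    For each word $p$, possibly empty, and each colour of $\lambda$,
    consider the elements $b$ of that colour for which $p$ is a prefix of
    $W_r(b)$. Apply Lemma~\ref{lem:rep} to them, with
    $T_b=W_r(b)\setminus p$ and $s=qc$. Let $R_p$ be the list of the
    elements selected for $p$, over all colours, in some fixed order. Its
    length is bounded. The colour $\lambda^*(a)$ records:
    \begin{enumerate}
    \item[(i)] $\lambda(a)$, the length of $W_{3r}(a)$, and the positions
      of $W_r(a)$ within $W_{3r}(a)$;
    \item[(ii)] for each set of positions in $W_{3r}(a)$, with $p$ the
      subword at these positions, the list of pairs
      $\bigl(\lambda(b),\ov(W_r(a),W_r(b))\bigr)$ as $b$ runs through
      $R_p$.
    \end{enumerate}
    The number of colours is bounded. All words $p$ that matter are among
    the at most $2^cn$ subwords of the words $W_{3r}(a)$, and one radix
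    sort groups the equal ones. Each $b$ takes part in at most $c+1$
    applications of Lemma~\ref{lem:rep}. So $\lambda^*$ can be computed in
    linear time.

    Now let $\bar a,\bar a'$ and $b$ be as in the claim. If the tuples are
    empty, take $b'=b$. Otherwise, since lengths and overlaps agree, there
    is a bijection
    $\pi\colon\bigcup_iW_{3r}(a_i)\to\bigcup_iW_{3r}(a'_i)$ that maps each
    $W_{3r}(a_i)$ to $W_{3r}(a'_i)$ letter by letter. By~(i) it also maps
    $W_r(a_i)$ to $W_r(a'_i)$ letter by letter, and $\bar a,\bar a'$ have
    the same $(\lambda,r)$-pattern. It remains to find $b'$ with
    $\lambda(b')=\lambda(b)$ such that, for all $i$,
    \begin{equation}\label{eq:goal}
      \ov(W_r(a_i),W_r(b))=\ov(W_r(a'_i),W_r(b')).
    \end{equation}

    Let $X=\bigcup_iW_r(a_i)$, so $|X|\le qc$, and let $p$ be the shortest
    prefix of $W_r(b)$ that contains $W_r(b)\cap X$. Some element of $R_p$
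    has the colour of $b$ and a word that likewise starts with $p$ and
    meets $X$ only within $p$. Putting it in place of $b$ does not change
    the $(\lambda,r)$-pattern of $\bar ab$. So we may assume $b\in R_p$.

    Call an index $i$ \emph{near} if $p\subseteq W_{3r}(a_i)$. If $p$ is
    empty, every index is near. If not, the last letter of $p$ lies in some
    $W_r(a_i)$, and this $i$ is near by Lemma~\ref{lem:reach}. So
    $p'=\pi(p)$ is defined, and for each near $i$ it occupies the same
    positions in $W_{3r}(a'_i)$ as $p$ does in $W_{3r}(a_i)$. Let $b'$ be
    the element that has the same place in $R_{p'}$ as $b$ has in $R_p$.
    By~(ii), $b'$ exists, has the colour of $b$, and
    satisfies~\eqref{eq:goal} for all near $i$.

    If $i$ is not near, then $p\not\subseteq W_{3r}(a_i)$, and hence
    $p'\not\subseteq W_{3r}(a'_i)$. By Lemma~\ref{lem:reach}, $W_r(a_i)$
    contains no letter of $W_r(b)$ after the prefix $p$, and $W_r(a'_i)$
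    contains no letter of $W_r(b')$ after the prefix $p'$. So the two sides
    of~\eqref{eq:goal} are $\ov(W_r(a_i),p)$ and $\ov(W_r(a'_i),p')$. These
    are equal because $\pi$ is a bijection.
  \end{clproof}

  For $j=0,\ldots,q-1$ compute $\lambda_{j+1}=\lambda_j^*$, using $r=3^j$.
  Then tuples of length $q-j$ with the same $(\lambda_j,3^j)$-pattern
  satisfy the same formulas of quantifier rank at most $j$. This is the
  usual back-and-forth induction on $j$, with Claim~\ref{cl:atomic} as the
  base and Claim~\ref{cl:extend} as the step.

  Finally, evaluate $\phi$ recursively from the top. Consider a subformula
  $\exists y\,\psi$ or $\forall y\,\psi$ in the scope of $k$ quantifiers,
  whose variables have received the values $\bar a$. Then $\psi$ has rank
  at most $j=q-k-1$. Scan all elements $b$, keep one for each
  $(\lambda_j,3^j)$-pattern of $\bar ab$ that occurs, and evaluate $\psi$
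  on those only. This is correct by the previous paragraph. There are
  boundedly many patterns, so the recursion tree has bounded size, and each
  of its nodes takes linear time.
\end{proof}

\section{Conclusion}

Sorting by weak reachability distances gives a successor relation that
keeps a prescribed weak colouring number bounded. Consequently,
successor-invariant sentences can be evaluated in linear time on every
class of bounded expansion, just like plain ones.

The tree of \cite[Theorem~6]{source} retains two advantages as a
combinatorial object. It does not depend on $r$, and the $r$-admissibility
after adding it is linear in the $2r$-colouring number. Our successor
relation depends on $r$, and our bound is exponential in $c$. Neither
difference matters for Theorem~\ref{thm:main}. Our proof does rely on $c$
being independent of $n$, so it does not settle the question,
raised in~\cite{source}, of whether the theorem has an analogue for nowhere
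dense classes.

\end{document}
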